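# Short proofs of Podobryaev's theorems on homogeneous sub-Riemannian geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podobryaev proved that a geodesic orbit Carnot group has step at most two, and that a condition on the Killing form guarantees a homogeneous geodesic. We give short proofs of both theorems. The first holds because orbits have constant curvature, while in step three or more some geodesic has an inflection point. The second follows by writing down the initial covector.

## 1. Statements and earlier work

Let $M$ be a connected manifold of positive dimension, with a bracket-generating distribution $\Delta$ and an inner product $B$ on $\Delta$. An *isometry* is a diffeomorphism preserving $\Delta$ and $B$.

An *extremal* is an integral curve in $T^*M$ of the Hamiltonian field $\vec H$, where $H(\lambda)=\frac12\|\lambda|_\Delta\|^2$. A *geodesic* is the projection of an extremal to $M$. Thus all geodesics are normal, as in [P]. A geodesic or an extremal is *homogeneous* if it is an orbit of a one-parameter group of isometries. We call $M$ *geodesic orbit* if all its geodesics are homogeneous.

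Let a Lie group $G$ act effectively and transitively by isometries, and let $K$ be the stabilizer of a point $o$. We say *$G$-homogeneous* when the one-parameter group lies in $G$. The Killing form $\kappa$ of $\mathfrak g$ is nondegenerate on $\mathfrak k$, which gives the reductive decomposition of Kowalski and Szenthe [KS]:
$$\mathfrak g=\mathfrak m\oplus\mathfrak k,\qquad \kappa(\mathfrak m,\mathfrak k)=0,\qquad \Delta_o\subset T_oM\cong\mathfrak m .$$

The paper [P] does not single out one main theorem. Two of its theorems have substantial proofs, and we treat both.

**Theorem A** ([P, Theorem 2]). *A geodesic orbit sub-Riemannian Carnot group has step $1$ or $2$.*

**Theorem B** ([P, Theorem 5]). *If $\kappa|_{\Delta_o}\ne0$ or $\ker\kappa=\mathfrak m$, then a nonconstant $G$-homogeneous geodesic passes through every point of $M$. It can be taken to be the projection of a $G$-homogeneous extremal.*

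We also prove the other two results announced in the abstract of [P]: the homogeneity criterion, correctly stated for extremals (Lemma 2), and the theorem on weakly commutative spaces (Theorem D).

### Earlier proofs

The proof of Theorem A in [P] adapts Gordon's Riemannian argument [G]. It uses the homogeneity criterion, an invariant Riemannian extension of $B$, a skew-symmetry computation, and the Kivioja–Le Donne theorem that isometries of nilpotent groups are affine [KL].

The simplest earlier argument I know is due to An, Yan, Zhang and Zhang [AYZZ, Theorem 1.1]. They combine the criterion with an invariant splitting of $\mathfrak m$ and obtain $\Delta+[\Delta,\Delta]=TM$ for general $G/K$. Following [YAD], they assume that every *extremal* is homogeneous.

Both arguments work with extremals, whereas Theorem A assumes only that the *geodesics* are homogeneous. Passing from one to the other needs a further argument, because the implication used for this in [P, Lemma 2] is false in general (Example 1).

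For Theorem B, I know only the proof in [P]. In one case it replaces $G$ by a solvable group. In the other it builds a quotient sub-Riemannian structure and lifts its geodesics. It then splits off the degenerate part of $\kappa|_{\Delta_o}$, extends $B$ to an adapted inner product on $\mathfrak g$, and applies the eigenvector argument of [KS].

### What is new

- **Theorem A** (Section 3) is proved directly from the geodesic equation. The proof needs no homogeneity criterion, reductive decomposition, Riemannian extension or affinity theorem, and no assumption on extremals.
- **Theorem B** (Section 4) is proved with no quotient, lifting, extension of $B$ or change of group. We keep the eigenvector idea of [KS], but diagonalize $\kappa$ on $\Delta_o$ alone. Since $\kappa$ is never inverted, its degeneracy does not matter.
- **Theorem C** (Section 5) extends [AYZZ, Theorem 1.1] to the case where only the geodesics are assumed homogeneous.

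Sections 3 and 4 are independent of each other and of the later sections.

The printed statement of Theorem B in [P] says only "a reductive decomposition". Its proof uses $\kappa(\mathfrak m,\mathfrak k)=0$, both to get $\ker\kappa\subset\mathfrak m$ and for its covector to annihilate $\mathfrak k$. We have made this convention explicit. Example 2 shows that for other complements the covector sought in [P] need not exist.

## 2. Standard facts

We use two background facts, on which the earlier proofs also rely.

**(F1)** The isometry group of a homogeneous sub-Riemannian manifold is a Lie group, acting smoothly with compact stabilizers. This follows from the Arzelà–Ascoli and Montgomery–Zippin theorems; see also [CL, Theorem 1.6].

**(F2)** Let $\lambda(t)$ be an extremal over $\gamma(t)$. Then $\dot\gamma$ is horizontal and $B(\dot\gamma,\cdot)=\lambda|_\Delta$, by Hamilton's first equation. If a vector field $\xi$ generates isometries, then $\lambda(t)(\xi)$ is constant, by Noether's theorem.

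Recall also that bracket generation means that $\mathfrak k+\Delta_o$ generates $\mathfrak g$.

## 3. Proof of Theorem A

Let $N$ be a Carnot group with Lie algebra $\mathfrak n=V_1\oplus\dots\oplus V_s$, where $V_{j+1}=[V_1,V_j]$. Identify every horizontal space with $V_1$ by left translation. The velocity of a horizontal curve then becomes a function $u(t)\in V_1$. The horizontal differential of an isometry $f$ becomes a function $A_f:N\to O(V_1)$.

**Lemma 1.** *For every isometry $f$, the function $A_f$ is constant.*

This is a known consequence of [KL], but it has a short direct proof.

*Proof.* Let $C$ be the supremum of $\|(YA_f)(g)\|$ over all isometries $f$, all $g\in N$ and all unit left-invariant fields $Y\in V_1$. Composing $f$ with left translations, we may restrict to $g=f(g)=e$. The stabilizer of $e$ is compact by (F1), so $C<\infty$.

Let $\delta$ be the automorphism acting by $2^j$ on $V_j$. Then $f'=\delta^{-1}f\delta$ is an isometry with $A_{f'}=A_f\circ\delta$, so $YA_{f'}=2(YA_f)\circ\delta$. Hence $2C\le C$, and $C=0$. Since $V_1$ generates $\mathfrak n$, each $A_f$ is constant. ∎

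*Proof of Theorem A.* Right-invariant fields generate isometries, and the left-invariant field $Y$ agrees at $g$ with the right-invariant field $\operatorname{Ad}_gY$. By (F2), the geodesic $\gamma$ from $e$ with initial covector $p\in\mathfrak n^*$ therefore satisfies the classical equation
$$B(u(t),Y)=p(\operatorname{Ad}_{\gamma(t)}Y)\qquad(Y\in V_1).\tag{1}$$

Fix $X\in V_1$, and take any $p$ with $p|_{V_1}=B(X,\cdot)$ and $p|_{V_2}=0$. Equation (1) gives $u(0)=X$ and $B(\dot u(0),Y)=p([X,Y])=0$. So $\dot u(0)=0$.

By hypothesis there are isometries $f_t$ with $\gamma(t+\tau)=f_t(\gamma(\tau))$. Lemma 1 gives $u(t+\tau)=A_{f_t}u(\tau)$, and hence
$$\dot u(t)=A_{f_t}\dot u(0)=0 .$$
Thus $\gamma(t)=\exp tX$, and (1) says that $p(e^{t\operatorname{ad}X}Y)$ is constant. Its $t^2$ coefficient gives $p([X,[X,Y]])=0$. Since $p|_{V_3}$ was arbitrary,
$$[X,[X,Y]]=0\qquad(X,Y\in V_1).$$

So on $V_1$ the trilinear map $[X,[Y,Z]]$ is skew in its first two arguments as well as its last two. It is therefore invariant under cyclic permutations, and the Jacobi identity reads $3[X,[Y,Z]]=0$. Hence $V_3=0$. ∎

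For a unit-speed geodesic, $\|\dot u\|$ is the curvature of its projection to $V_1$. The proof shows that in step at least three this curvature can vanish at one point without vanishing identically. The familiar examples are the inflectional elasticae of the Engel and Cartan groups. A covector vanishing on the second layer is also the test covector of [AYZZ], and the last paragraph of the proof is the classical argument for 2-Engel Lie algebras.

## 4. Proof of Theorem B

Write $\bar X$ for the image of $X\in\mathfrak g$ in $T_oM=\mathfrak g/\mathfrak k$. Identify $T_o^*M$ with the annihilator of $\mathfrak k$ in $\mathfrak g^*$. The following criterion is due to Tóth [T] and Podobryaev [P].

**Lemma 2.** *The extremal through $p\in T_o^*M$ is $t\mapsto\exp(tX)\cdot p$ if and only if*
$$\bar X\in\Delta_o,\qquad p|_{\Delta_o}=B(\bar X,\cdot),\qquad p([X,\mathfrak g])=0.\tag{2}$$

*Proof.* Since $G$ preserves $\vec H$, the orbit equals the extremal exactly when their initial velocities agree. Send each covector to its base point and its values on the generators of the action. By transitivity, this embeds $T^*M$ in $M\times\mathfrak g^*$. There the extremal has initial velocity $(v,0)$ by (F2), where $v\in\Delta_o$ and $B(v,\cdot)=p|_{\Delta_o}$. The orbit is $(\exp(tX)o,\ p\circ e^{-t\operatorname{ad}X})$, with initial velocity $(\bar X,-p\circ\operatorname{ad}X)$. ∎

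*Proof of Theorem B.* By transitivity it suffices to work at $o$. We find a nonzero $X\in\Delta_o\subset\mathfrak m$ and a covector $p$, vanishing on $\mathfrak k$, that satisfy (2).

*Case 1: $\kappa|_{\Delta_o}\neq0$.* By the spectral theorem, there are a nonzero $X\in\Delta_o$ and a number $c\ne0$ such that $\kappa(X,\cdot)=cB(X,\cdot)$ on $\Delta_o$. Put
$$p=c^{-1}\kappa(X,\cdot)\in\mathfrak g^* .$$
Then $p(\mathfrak k)=0$ because $X\in\mathfrak m$. Also $p([X,Y])=c^{-1}\kappa([X,X],Y)=0$ for all $Y\in\mathfrak g$.

*Case 2: $\ker\kappa=\mathfrak m$.* By Cartan's criterion $\mathfrak m$ is a solvable ideal, so $\mathfrak k+[\mathfrak m,\mathfrak m]$ is a proper subalgebra. By bracket generation it does not contain $\Delta_o$. Choose $p$ vanishing on this subalgebra but not on $\Delta_o$, and define $X\in\Delta_o$ by $p|_{\Delta_o}=B(X,\cdot)$. Then $p([X,\mathfrak m])=0$. For $Z\in\mathfrak k$, the map $\operatorname{ad}Z$ preserves $\Delta_o$ and is skew there, so $p([Z,X])=B(X,[Z,X])=0$. ∎

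In both cases $X$ has no $\mathfrak k$-component. So $p$ is a fixed point of the vertical Hamiltonian system, as [P] also asserts.

Case 2 uses only that $\mathfrak m$ is a solvable ideal. This holds whenever $\mathfrak g$ is solvable, since then $[\mathfrak g,\mathfrak g]\subset\ker\kappa\subset\mathfrak m$. So [P, Corollary 1] follows as well.

## 5. Two complements

The argument of Section 3 extends beyond Carnot groups if $V_2$ is replaced by an invariant complement, as in [AYZZ].

**Theorem C.** *If $K$ is compact and every geodesic is $G$-homogeneous, then $\Delta+[\Delta,\Delta]=TM$.*

*Proof.* Put $D=\mathfrak k+\Delta_o$ and $E=D+[D,D]$. We must show that $E=\mathfrak g$. Write $E=D\oplus W$ with $W$ invariant under $K$.

Let $X,Y\in D$, and let $w$ be the $W$-component of $[X,Y]$. Suppose that $[X,w]\notin E$. Then there is $p\in T_o^*M$ with
$$p|_{\Delta_o}=B(\bar X,\cdot),\qquad p|_W=0,\qquad p([X,w])=1.$$
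Its geodesic is $g_to$, where $g_t=\exp t\xi$ and $\xi\in X+\mathfrak k$.

For $U\in D$, the generator $\operatorname{Ad}_{g_t}U$ has value $dg_t(\bar U)$ at $g_to$. So (F2) gives
$$p(e^{t\operatorname{ad}\xi}U)=B(dg_t\bar X,dg_t\bar U)=B(\bar X,\bar U).$$
The coefficients of $t$ and $t^2$ show that $p\circ\operatorname{ad}\xi$ vanishes on $D$ and on $[\xi,Y]\in w+D$. It therefore vanishes on $w$. But $[\mathfrak k,w]\subset W$ gives $p([\xi,w])=1$, a contradiction.

Thus $[X,[X,Y]]\in E$ for all $X,Y\in D$. The Jacobi argument of Section 3, applied modulo $E$, gives $[D,[D,D]]\subset E$. Hence $[D,E]\subset E$. Since $D$ generates $\mathfrak g$, we get $E=\mathfrak g$. ∎

The space $G/K$ is *weakly commutative* if the $G$-invariant fibrewise polynomial functions on $T^*M$ Poisson commute. It is *weakly symmetric* if any two points are swapped by an isometry. The next proof is essentially the already short one in [P], with the classical parity argument (see [V]) written out. It is included for completeness.

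**Theorem D** ([P, Theorem 4]). *Weakly commutative spaces and weakly symmetric spaces are geodesic orbit.*

*Proof.* Enlarging $G$ preserves weak commutativity, so by (F1) we may assume that $K$ is compact. Invariant polynomials then separate the $K$-orbits in $T_o^*M$, by Stone–Weierstrass and averaging. Hence they separate the $G$-orbits in $T^*M$. They commute with $H$, so the extremal through $p$ stays in $G\cdot p$. Thus $\vec H(p)$ is the initial velocity of some orbit $\exp(tX)\cdot p$. As in Lemma 2, this orbit is the extremal.

If $M$ is weakly symmetric, let $G$ be its full isometry group and choose an invariant Riemannian metric. For small $v\in T_oM$, an isometry swapping the points $\operatorname{Exp}_o(\pm v)$ fixes their midpoint $o$ and sends $v$ to $-v$. So all invariant polynomials are even. The Poisson bracket of two of them is invariant and odd, hence zero. ∎

## 6. Three examples on the scope of the statements

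**Example 1: a homogeneous geodesic with no homogeneous lift.** Let $M=G=SL_3(\mathbb R)$, and let $\Delta_o$ be spanned by
$$a=E_{13}+E_{32},\qquad b=E_{23}-E_{31},$$
with any inner product. The brackets $(\operatorname{ad}a)^kb$ for $k=1,2,3,4$ are
$$\operatorname{diag}(-1,-1,2),\qquad 3(E_{13}-E_{32}),\qquad -6E_{12},\qquad 0.\tag{3}$$
Also $[b,[a,b]]=3(E_{23}+E_{31})$. So $a$ and $b$ generate $E_{13},E_{32},E_{23},E_{31}$, and hence $\mathfrak{sl}_3$.

Choose $p$ with $p|_{\Delta_o}=B(a,\cdot)$ that vanishes on the matrices (3). Then $\gamma(t)=\exp ta$ solves (1). On any Lie group, (1) is a first-order equation that determines the geodesic with initial covector $p$. So $\exp ta$ is a $G$-homogeneous geodesic.

The upper-left subgroup $SL_2(\mathbb R)$ acts by conjugation on $\Delta_o$ as on $\mathbb R^2$, so every nonzero $X\in\Delta_o$ is conjugate to $a$. Since $a=[\operatorname{diag}(1,-1,0),a]$, we get $X\in[X,\mathfrak g]$ for all $X\in\Delta_o$. Now (2) forces $B(X,X)=p(X)=0$. Thus no $G$-homogeneous extremal has nonconstant projection.

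This shows that Lemma 2 must be stated for extremals. It also shows that the Killing-form hypothesis cannot be dropped from Theorem B as stated here. We do not settle the question raised in [P] of whether it can be dropped when only the geodesic is required to be homogeneous.

**Example 2: the choice of $\mathfrak m$ matters.** Let
$$G=(SL_3(\mathbb R)\times U(1))\ltimes\mathbb C^3,\qquad K=U(1),$$
and let $Z\in\mathfrak k$ act on $\mathbb C^3$ as multiplication by $i$. Take $\Delta_o=\operatorname{span}(a,b)\oplus\mathbb Ce_3$, with any $K$-invariant inner product. It is bracket generating.

Every $X=S+\theta Z+ze_3$ with $S\in\operatorname{span}(a,b)$ lies in $\mathfrak k+[X,\mathfrak g]$. There are three cases.

- If $\theta\ne0$, then $S+i\theta$ is invertible because $S$ is nilpotent. So $[X,\mathfrak g]$ contains $\mathbb C^3$, and by Example 1 it then contains $S$.
- If $\theta=0$ and $S\ne0$, then $ze_3\in S\,\mathbb C^3$. So $X$ is conjugate to $S$ by a translation, and Example 1 applies.
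- If $X=ze_3$, then $2X=[\operatorname{diag}(-1,-1,2),X]$.

Hence (2) again forces $\bar X=0$. However,
$$\mathfrak m'=\{S+S_{13}Z:S\in\mathfrak{sl}_3\}\oplus\mathbb C^3$$
is a $K$-invariant complement to $\mathfrak k$. It contains the horizontal vector $a+Z$, and $\kappa(a+Z,a+Z)=\kappa(Z,Z)=-6$. So Theorem B would fail if arbitrary reductive complements were allowed.

**Example 3: the converse of Theorem A fails.** It is asserted in [P, Proposition 1] that every Carnot group of step two is geodesic orbit. Take an orthonormal basis $X_0,X_1,X_2$ of $V_1$, whose only nonzero brackets are $[X_0,X_1]=Z_1$ and $[X_0,X_2]=Z_2$. The plane
$$P=\operatorname{span}(X_1,X_2)=\{X\in V_1:\dim[X,V_1]\le1\}$$
is determined by the bracket map $\Delta\times\Delta\to TN/\Delta$. Every isometry therefore preserves the corresponding plane field.

For $p=X_1^*+Z_1^*$, equation (1) gives $u(t)=\cos t\,X_1-\sin t\,X_0$. This geodesic is tangent to $P$ at $t=0$ but not at $t=\pi/2$, so it is not homogeneous.

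## References

[AYZZ] H. An, Z. Yan, H. Zhang, S. Zhang, *On the structure of sub-Riemannian geodesic orbit manifolds*, arXiv:2610.11292 (2026).

[CL] L. Capogna, E. Le Donne, *Smoothness of subRiemannian isometries*, Amer. J. Math. 138 (2016); arXiv:1305.5286.

[G] C. S. Gordon, *Homogeneous Riemannian manifolds whose geodesics are orbits*, in: Topics in Geometry, Birkhäuser, 1996, 155–174.

[KL] V. Kivioja, E. Le Donne, *Isometries of nilpotent metric groups*, J. Éc. polytech. Math. 4 (2017), 473–482.

[KS] O. Kowalski, J. Szenthe, *On the existence of homogeneous geodesics in homogeneous Riemannian manifolds*, Geom. Dedicata 81 (2000), 209–214; erratum, 84 (2001), 331–332.

[P] A. V. Podobryaev, *Homogeneous geodesics in sub-Riemannian geometry*, ESAIM Control Optim. Calc. Var. 29 (2023), article 11; arXiv:2202.09085. Numbering follows the arXiv version.

[T] G. Z. Tóth, *On Lagrangian and Hamiltonian systems with homogeneous trajectories*, J. Phys. A 43 (2010), 385206.

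[V] È. B. Vinberg, *Commutative homogeneous spaces and co-isotropic symplectic actions*, Russian Math. Surveys 56 (2001), 1–60.

[YAD] Z. Yan, H. An, S. Deng, *Homogeneous sub-Riemannian manifolds whose normal extremals are orbits*, Transform. Groups 31 (2026), 1105–1132.
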